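\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Anchored Packing in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the cube $[0,1]^d$, an anchored packing assigns to each
point an empty axis-parallel box that has the point as one of its vertices, so
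that no two boxes overlap. Balas, Dumitrescu and T\'oth studied how much area can
always be covered in the plane and asked what happens in higher dimensions.
Direct extensions of their arguments place the answer, for large $n$, anywhere
between $2^{1-d}$ and $O(1/d)$. We prove that it is exponentially small in $d$,
yet exponentially larger than $2^{-d}$. Every set of $n$ points admits an anchored
packing of volume $(1+\ln 2)^{1-d}-o(1)$ as $n\to\infty$, and for every $n$ some
set admits no packing of volume above $O(d\log d)\,(5/8)^{d/2}$. The lower bound
comes from a lifting inequality under which each new dimension costs a factor of
at most $1+\ln 2$. The upper bound comes from a random set in which about half of
the coordinates of each point equal $1/2$. We also show that anchored cubes
guarantee exponentially less volume than anchored boxes. The exact base of the
exponential, which lies between $0.590$ and $0.791$, remains open.
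\end{abstract}

\section{Introduction}

An anchored packing problem prescribes one point of each object to be packed and
leaves the size of the object free. The oldest such problem is due to Freedman
\citep[p.~345]{Tutte69}: given finitely many points in the unit square, including
the origin, can one always cover half of the square by non-overlapping rectangles
whose lower-left corners are the given points? \citet{BDT17} introduced the
version in which a point may serve as \emph{any} corner of its rectangle. The same
constraint appears in map labeling, where a label must touch the site that it
names. They proved that $n$ points always allow an area of $7/12-O(1/n)$, and that
no constant above $2/3$ is possible. Among their open problems, they asked what
upper and lower bounds hold in higher dimensions.

The planar methods say little about this question. Dimension $d$ gives each point
$2^d$ directions in which to grow its box, but the best direction may offer only a
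$2^{-d}$ fraction of the surrounding space. The following example shows how far
apart the two planar arguments drift.

\begin{example}\label{ex:intro}
{\rm
Slice $[0,1]^d$ into $n+1$ slabs by parallel hyperplanes through the $n$ points.
Discard the thinnest slab, and match every other slab with a point on its
boundary. That point covers at least half of its slab's extent in each of the
other $d-1$ coordinates. The resulting packing has volume at least
$\frac{n}{n+1}\,2^{1-d}$.

In the other direction, take the points $(t,\dots,t)$ for
$t=2^{-1},2^{-2},\dots,2^{-n}$, which give the bound $2/3$ in the plane. An empty
box with the vertex $(t,\dots,t)$ has a side of length at most $t$, and all its
sides have length at most $1-t$. Every packing therefore has volume at most
$\sum_{i\ge1}2^{-i}(1-2^{-i})^{d-1}$, a sum of order $1/d$.
}
\end{example}

The two bounds do not decide whether the guaranteed volume decays polynomially or
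exponentially. We are not aware of a better published bound in either direction.

\subsection{Our Contributions}

Write $A_d(n)$ for the volume that an anchored packing can cover for every set of
$n$ points in $[0,1]^d$, and put $A_d=\liminf_{n\to\infty}A_d(n)$.

\medskip\noindent\textbf{Overview of Results.}
We improve both bounds of Example~\ref{ex:intro} by exponential factors
(Theorem~\ref{thm:main}).
\begin{itemize}
\item[(1)] The decay is exponential. We prove
$A_d\le O(d\log d)\,(5/8)^{d/2}$, where $\sqrt{5/8}=0.7905\ldots$. Hence
$A_d=2^{-\Theta(d)}$, and diagonal point sets are far from extremal in high
dimensions.
\item[(2)] A factor of $2$ per dimension is nevertheless avoidable. We prove
$A_d\ge\kappa^{d-1}$, where
\[
  \kappa:=\frac1{1+\ln2}=0.5906\ldots.
\]
An exponential number of points is necessary and sufficient for an exponential
gain over $2^{-d}$ (Corollary~\ref{cor:number}).
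\end{itemize}
If all boxes must be cubes, the guarantee lies between $4^{-d}$ and $3^{1-d}$
(Proposition~\ref{prop:cubes}). With (2), this separates boxes from cubes by an
exponential factor. We do not determine the exact base for either shape.

\medskip\noindent\textbf{Overview of Techniques.}
For (2), we project the points along the last coordinate, pack the projections in
dimension $d-1$, and extend every box along the last coordinate. A box can grow in
only one of the two directions, so this loses a factor of $2$ when the anchors lie
at middle height. In that case, however, we can cut the cube just beyond those
anchors. Their boxes then span the part that is cut off, and the other points are
free to start afresh in the remainder. An averaging identity shows that either the
whole slab or some initial part of it retains a $\kappa$ fraction of the
lower-dimensional density.

For (1), we put almost all points in a tiny cluster at a vertex of the cube, where
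together they support only one box of non-negligible volume. The remaining points
have to obstruct that box without supporting large boxes of their own. A point
obstructs well if its coordinates are small, and its own box is small if its
coordinates are near $1/2$. Truncating uniform coordinates at $1/2$ serves both
purposes: it never lowers the chance of obstructing, and it shrinks the largest
available box.

\subsection{Additional Related Work}

\paragraph{Anchors at any corner.}
The closest work is that of \citet{BDT17}. We use three of their planar ideas:
giving up a thin strip so that the other strips have anchors on their boundaries,
letting points accumulate at a corner, and analyzing squares through a quadtree.
Their bound $7/12$ rests on a case analysis of strips with two points. Our slabs
contain arbitrarily many points, and the argument does not depend on their
arrangement. \citet{AJST18} study the union of all empty anchored squares and the
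hardness of anchored square packing. \citet{BBMM20} treat points on the boundary of
the square.

\paragraph{Anchors at a prescribed corner.}
For Freedman's problem, \citet{DT15} obtained the first positive constant, about
$0.09$, and \citet{DKKS21} raised it to $0.39$. Our lower bound needs the choice of
corner and does not apply to that problem.

\paragraph{Hitting large boxes.}
The obstructing points in our upper bound form an $\eps$-net for boxes at the
origin. Constructing such nets by random sampling is standard \citep{HW87}, and we
use the usual rounding and union bound. Our concern is the total volume available
to the points of the net, and this determines the sampling distribution.

\section{Preliminaries}

\paragraph{Anchored packings.}
A \emph{box} is a product of closed intervals. It may be degenerate, in which case
its interior is empty and its volume is zero. Since projections of distinct points
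can coincide, we allow multisets of points.

\begin{definition}[Anchored packing]
Let $P$ be a finite multiset of points in a box $B$. An \emph{anchored packing} of
$P$ in $B$ is a family of boxes $R_p\subseteq B$, one for each $p\in P$, such that
$p$ is a vertex of $R_p$, the interiors of the boxes are pairwise disjoint, and no
interior contains a point of $P$. Its \emph{volume} is $\sum_{p}\vol(R_p)$.
\end{definition}

When a construction does not mention a point $p$, it receives the box $\{p\}$. All
three conditions are preserved under limits, so a packing of maximum volume exists.
For $B=[0,1]^d$ we denote this maximum by $\OPT(P)$.

\paragraph{Guaranteed volume.}
The quantity of interest is
\[
  A_d(n):=\inf\big\{\OPT(P): P\subseteq[0,1]^d\text{ is a set of $n$ points}\big\}.
\]
For the induction we also use $a_d(n)$, the infimum of $\OPT(P)$ over all finite
multisets in $[0,1]^d$ with \emph{at least} $n$ points. It is nondecreasing in $n$,
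and $a_d(n)\le A_d(n)$. We record one bound on each side.

\begin{lemma}\label{lem:basic}
For all $n,d\ge1$, we have $a_1(n)\ge 1-\frac1{n+1}$ and $A_d(n)\le n\,2^{-d}$.
\end{lemma}
\begin{proof}
The points of a multiset of size $n'\ge n$ divide $[0,1]$ into $n'+1$ intervals,
some possibly degenerate. Omit a shortest one. Each point before it takes the
interval on its left, and each point after it takes the interval on its right. This
proves the first bound. For the second, let $n$ distinct points tend to the center
of the cube. The largest box available to each of them has volume tending to
$2^{-d}$.
\end{proof}

\section{Guaranteed Volume of Anchored Boxes}\label{sec:boxes}

\begin{theorem}[Anchored boxes]\label{thm:main}
Let $d\ge2$ and $\kappa=1/(1+\ln2)$.
\begin{itemize}
\item \textbf{Lower bound:} For every integer $K\ge1$ and every $n\ge(2K)^d$,
\[
  A_d(n)\ \ge\ \kappa^{d-1}\Big(1-\frac1K\Big)^{d}.
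\]
\item \textbf{Upper bound:} For every $n\ge1$,
\[
  A_d(n)\ \le\ 9\,d\ln(2ed)\,\Big(\frac58\Big)^{d/2}.
\]
\end{itemize}
In particular, $\kappa^{d-1}\le A_d\le 9\,d\ln(2ed)\,(5/8)^{d/2}$, and therefore
$A_d=2^{-\Theta(d)}$.
\end{theorem}

Taking $K=50$ and comparing with Lemma~\ref{lem:basic} shows how many points it
takes to improve on slicing.

\begin{corollary}\label{cor:number}
If $n=2^{o(d)}$, then $A_d(n)\le2^{-d+o(d)}$. If $n\ge100^d$, then
$A_d(n)\ge0.57^d$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}: Lower Bound Part}

We call the last coordinate of a point its \emph{height}. The proof has three steps.
\begin{itemize}
\item We solve a one-dimensional problem: given the heights and the projected
volumes of the anchors in a slab, choose how much of the slab to use.
\item We repeat this choice to pack a slab that has many points near its top.
\item We split the cube into two such slabs and apply induction on the dimension.
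\end{itemize}

\paragraph{Choosing a prefix.}
Suppose that the anchors in a slab of thickness $Y$ have heights $s_i$ and projected
boxes of volumes $v_i$. If each box grows in its better direction, the covered
volume is the quantity $F$ below. If only the anchors of height at most $y$ are
used, and their boxes grow downward, the covered volume is $U(y)$.

\begin{lemma}[Prefix lemma]\label{lem:prefix}
Let $Y,\alpha>0$. Let $s_1,\dots,s_N\in[0,Y]$ and $v_1,\dots,v_N\ge0$ satisfy
$\sum_iv_i\ge\alpha$. Put
\[
  F:=\sum_{i}v_i\max\{s_i,\,Y-s_i\},\qquad U(y):=\sum_{i:\,s_i\le y}v_is_i .
\]
Then $F\ge\kappa\alpha Y$, or else $U(y)\ge\kappa\alpha y$ for some $y\in[Y/2,Y]$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:identity}
  \frac FY+\int_{Y/2}^{Y}\frac{U(y)}{y^2}\,\dd y\ =\ \sum_iv_i .
\end{equation}
Indeed, the coefficient of $v_i$ on the left is
\[
  \frac{s_i}{Y}+s_i\Big(\frac1{s_i}-\frac1Y\Big)=1\quad\text{if }s_i\ge Y/2,
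  \qquad
  \frac{Y-s_i}{Y}+s_i\Big(\frac2Y-\frac1Y\Big)=1\quad\text{if }s_i<Y/2 .
\]
If both alternatives failed, the left side of \eqref{eq:identity} would be strictly
less than
\[
  \kappa\alpha\Big(1+\int_{Y/2}^Y\frac{\dd y}{y}\Big)=\kappa\alpha(1+\ln2)=\alpha,
\]
contrary to $\sum_iv_i\ge\alpha$.
\end{proof}

The constant $\kappa$ is optimal for this lemma. Take $Y=\alpha=1$, and distribute
the weight as an atom of mass $\kappa$ at $1/2$ together with the density $\kappa/s$
on $(1/2,1]$. Then $F=\kappa$ and $U(y)=\kappa y$ throughout $[1/2,1]$. Rounding the
heights up to a fine grid gives finite examples that come arbitrarily close.

\paragraph{Packing a slab.}
Using a prefix leaves the points above it untouched. Hence one group of $m$ high
points keeps the lower-dimensional guarantee available until we reach that group.

\begin{lemma}\label{lem:slab}
Let $d,m\ge1$ and $0\le\tau\le Y$. Let $Q$ be a finite multiset in
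$[0,1]^d\times[0,Y]$ in which at least $m$ points have height at least $\tau$. Then
$Q$ has an anchored packing in $[0,1]^d\times[0,Y]$ of volume at least
$\kappa\,a_d(m)\,\tau$.
\end{lemma}
\begin{proof}
Put $\alpha=a_d(m)$. We use strong induction on $|Q|$, for all $\tau$ and $Y$ at
once. We may assume $\alpha>0$ and $\tau>0$, since otherwise there is nothing to
prove.

Write the points of $Q$ as $(q_i,s_i)$ with $q_i\in[0,1]^d$. The multiset of the
$q_i$ has at least $m$ elements, so it has an anchored packing $(R_i)$ whose volumes
$v_i$ sum to at least $\alpha$. For each $i$, both
\[
  R_i^-:=R_i\times[0,s_i]\qquad\text{and}\qquad R_i^+:=R_i\times[s_i,Y]
\]
have $(q_i,s_i)$ as a vertex. Their interiors project into the interior of $R_i$.
Consequently they contain no point of $Q$, and boxes with different indices do not
overlap. Now apply Lemma~\ref{lem:prefix}.

\textbf{Case 1: $F\ge\kappa\alpha Y$.} Give each point the larger of $R_i^-$ and
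$R_i^+$. The volume is $F\ge\kappa\alpha\tau$.

\textbf{Case 2: $U(y)\ge\kappa\alpha y$ for some $y\in[Y/2,Y]$.} Give the box
$R_i^-$ to each point with $s_i\le y$. These boxes lie in $[0,1]^d\times[0,y]$ and
have total volume at least $\kappa\alpha y$. If $y\ge\tau$, we are done.

Otherwise let $Q'$ consist of the points of height greater than $y$. It includes the
$m$ points of height at least $\tau$. It is smaller than $Q$, because $U(y)>0$.
After a translation, the induction hypothesis gives an anchored packing of $Q'$ in
$[0,1]^d\times[y,Y]$ of volume at least $\kappa\alpha(\tau-y)$. The interiors of its
boxes lie strictly above height $y$. They therefore avoid both the points of
$Q\setminus Q'$ and the boxes already chosen. The two families together form an
anchored packing of $Q$ of volume at least $\kappa\alpha\tau$.
\end{proof}

\paragraph{Adding a dimension.}
A large point set contains many points of nearly equal height. They can serve as the
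final group for two slabs, one on each side.

\begin{lemma}[Lifting inequality]\label{lem:lift}
For all integers $d,m,K\ge1$,
\[
  a_{d+1}(2mK)\ \ge\ \kappa\Big(1-\frac1K\Big)a_d(m).
\]
\end{lemma}
\begin{proof}
Sort a multiset of at least $2mK$ points in $[0,1]^{d+1}$ by height, breaking ties
arbitrarily. Divide the first $2mK$ points into $K$ consecutive groups of size $2m$.
The height ranges of the groups have disjoint interiors, so one of them, say
$[\ell,r]$, has length at most $1/K$. Let $c$ be the height of the $m$-th point of
that group.

The points up to and including this $m$-th point lie in $[0,1]^d\times[0,c]$, and at
least $m$ of them have height at least $\ell$. By Lemma~\ref{lem:slab}, they have a
packing in this slab of volume at least $\kappa\,a_d(m)\,\ell$. The other points lie
in $[0,1]^d\times[c,1]$, and at least $m$ of them have height at most $r$. By
Lemma~\ref{lem:slab} with the last coordinate reversed, they have a packing in this
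slab of volume at least $\kappa\,a_d(m)\,(1-r)$.

Neither slab has a point of the other class in its interior. The union of the two
packings is thus an anchored packing of the whole multiset, and
$\ell+1-r\ge1-1/K$.
\end{proof}

By Lemma~\ref{lem:basic}, $a_1(K)\ge1-1/K$. Applying Lemma~\ref{lem:lift} a total of
$d-1$ times gives
\[
  a_d\big(K(2K)^{d-1}\big)\ \ge\ \kappa^{d-1}\Big(1-\frac1K\Big)^d .
\]
Since $A_d(n)\ge a_d(n)$ and $a_d$ is nondecreasing, the lower bound follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Upper Bound Part}

Throughout this subsection,
\[
  \eps:=\Big(\frac58\Big)^{d/2},\qquad \Lambda:=d\ln(2ed),\qquad
  N:=\Big\lceil\frac{e(\Lambda+2)}{\eps}\Big\rceil .
\]
For $d\ge2$ we have $\Lambda>4.7$, and hence
$N\le(e\Lambda+2e+1)/\eps\le4.1\Lambda/\eps$. We must show that
$A_d(n)\le9\Lambda\eps$. If $n\le N$, Lemma~\ref{lem:basic} already gives
\[
  A_d(n)\le N2^{-d}\le4.1\Lambda\,(2/5)^{d/2}\le9\Lambda\eps .
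\]
So assume $n>N$.

\paragraph{The obstructing points.}
The next lemma supplies a set that meets every large box at the origin and has
little room for boxes of its own.

\begin{lemma}\label{lem:net}
There is a set $P_0\subseteq(0,1/2]^d$ of at most $N$ points such that:
\begin{itemize}
\item[(i)] the open box $\prod_j(0,t_j)$ contains a point of $P_0$ whenever
$t\in(0,1]^d$ and $\prod_jt_j\ge\eps$;
\item[(ii)] $\sum_{p\in P_0}\prod_j(1-p_j)\le2N\eps^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Sample $N$ independent points. All their coordinates are independent copies of
$X=\min\{W,1/2\}$, where $W$ is uniform on $(0,1)$. Two properties of $X$ matter:
\begin{equation}\label{eq:X}
  \Pr[0<X<t]\ge t\quad(0<t\le1),\qquad
  \mathbb E[1-X]=\int_0^{1/2}(1-w)\,\dd w+\frac14=\frac58 .
\end{equation}
By the second property, the sum of $\prod_j(1-p_j)$ over the sample has expectation
$N(5/8)^d=N\eps^2$. Markov's inequality shows that it exceeds $2N\eps^2$ with
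probability at most $1/2$.

For (i), put $L=d\ln(e/\eps)$. Call $\prod_j(0,e^{-k_j/d})$ a \emph{test box} if the
$k_j$ are nonnegative integers with $\sum_jk_j\le L$. Every box in (i) contains a
test box, obtained by taking $k_j=\lceil d\ln(1/t_j)\rceil$. The number of test
boxes is
\[
  \binom{\lfloor L\rfloor+d}{d}\le\Big(\frac{e(L+d)}{d}\Big)^d
  =\Big(e\Big(2+\frac d2\ln\frac85\Big)\Big)^d\le(2ed)^d=e^{\Lambda}.
\]
Each test box has volume at least $e^{-L/d}=\eps/e$. By the first property in
\eqref{eq:X}, the sample misses it with probability at most
$\exp(-N\eps/e)\le e^{-\Lambda-2}$. Thus (i) fails with probability at most
$e^{-2}$.

Since $1/2+e^{-2}<1$, some sample has both properties. Deleting repeated points
preserves them.
\end{proof}

\paragraph{The cluster.}
Any number of further points can be hidden near the origin. For $0<\eta<1$, call a
box $\prod_j[b_j,t_j]\subseteq[0,1]^d$ \emph{thin} if $t_j\le\eta$ for some $j$.

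\begin{lemma}\label{lem:cluster}
Consider a family of boxes in $[0,1]^d$ with disjoint interiors, each having a
vertex in $[0,\eta]^d$. The thin boxes have total volume at most $d\eta$, and at
most one box is not thin.
\end{lemma}
\begin{proof}
The thin boxes lie in $\{x:\min_jx_j\le\eta\}$, which has volume at most $d\eta$. A
box that is not thin satisfies $b_j\le\eta<t_j$ for every $j$. Its interior
therefore contains $(\eta+\delta,\dots,\eta+\delta)$ for all sufficiently small
$\delta>0$. Two such boxes would overlap.
\end{proof}

\paragraph{Bounding every packing.}
Choose $\eta>0$ smaller than $\eps/d$ and smaller than every coordinate of every
point of $P_0$. Let $P$ consist of $P_0$ and $n-|P_0|$ distinct points of
$[0,\eta]^d$. Consider any anchored packing of $P$.

A box in $[0,1]^d$ with vertex $p\in P_0$ has volume at most
$\prod_j\max\{p_j,1-p_j\}=\prod_j(1-p_j)$. By Lemma~\ref{lem:net}(ii), the boxes of
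$P_0$ have total volume at most $2N\eps^2\le8.2\Lambda\eps$.

By Lemma~\ref{lem:cluster}, the thin boxes of the cluster have total volume at most
$d\eta\le\eps$, and the cluster has at most one other box, say $\prod_j[b_j,t_j]$.
Its interior contains no point of $P_0$. Every coordinate of such a point exceeds
$\eta\ge b_j$, so $\prod_j(0,t_j)$ contains no point of $P_0$ either.
Lemma~\ref{lem:net}(i) then gives $\prod_jt_j<\eps$, so this box has volume less
than $\eps$.

Altogether, $\OPT(P)\le8.2\Lambda\eps+2\eps\le9\Lambda\eps$. \qed

\section{Guaranteed Volume of Anchored Cubes}\label{sec:cubes}

\citet{BDT17} also pose their question for packings in which every box is a cube.
Let $C_d(n)$ be the analogue of $A_d(n)$ under this restriction. The lifting
argument is unavailable here, because it chooses the last side of a box
independently of the others. The next proposition shows that the resulting loss is
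real.

\begin{proposition}[Anchored cubes]\label{prop:cubes}
For all $d\ge1$ and $n\ge2$, we have $4^{-d}\le C_d(n)\le3^{1-d}$.
\end{proposition}

The proof is elementary and appears in Appendix~\ref{app:cubes}. Together with
Theorem~\ref{thm:main}, it gives $A_d(n)/C_d(n)\ge\frac13\,(1.7)^d$ for $d\ge2$ and
$n\ge100^d$.

\section{Conclusions}

The volume that anchored boxes can always cover in $[0,1]^d$ is $2^{-\Theta(d)}$,
and for sufficiently many points it exceeds $2^{-d}$ by an exponential factor. This
settles the type of decay in the higher-dimensional problem of \citet{BDT17}, and
shows that the direct extensions of the planar bounds are both exponentially far
from the truth.

The exact rate is still unknown. We have not shown that $A_d^{1/d}$ converges, only
that its limit points lie in $[\,1/(1+\ln2),\sqrt{5/8}\,]$. Since the prefix lemma
is tight, a better lower bound will need more information about the projected
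packing than its total volume. For cubes, the corresponding interval is
$[1/4,1/3]$. Our methods also leave open whether $A_2=2/3$.

\appendix
\section{Omitted Proofs in Section~\ref{sec:cubes}}\label{app:cubes}

\begin{proof}[Proof of Proposition~\ref{prop:cubes}]
For the lower bound, we show by induction on $|P|$ that every nonempty finite set
$P$ in a cube has an anchored cube packing that fills a $4^{-d}$ fraction of the
cube. Normalize the cube to $[0,1]^d$. Divide it into $2^d$ closed cubes of side
$1/2$, and assign each point to one subcube containing it.

If every subcube receives a point, each receives fewer than $|P|$ points. Apply the
induction hypothesis in each subcube. The interior of a subcube contains only points
assigned to it, so the union of these packings is valid and has volume at least
$4^{-d}$.

Otherwise, by symmetry, $[0,1/2]^d$ receives no point. Choose $p\in P$ minimizing
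$t=\max_jp_j$. Then $t\ge1/2$, the point $p$ lies in $[0,t]^d$, and $(0,t)^d$
contains no point of $P$. In each coordinate, one of $[0,p_j]$ and $[p_j,t]$ has
length at least $t/2$. Hence $p$ is a vertex of a cube of side $t/2\ge1/4$ inside
$[0,t]^d$, and this cube alone suffices.

For the upper bound, take $u=(1/3,\dots,1/3)$, $v=(2/3,\dots,2/3)$, and $n-2$
distinct points in $[0,\eta]^d$, where $\eta<1/3$. A cube anchored at $u$ that
extends downward in some coordinate has side at most $1/3$. One that extends upward
in all coordinates also has side at most $1/3$, since otherwise its interior
contains $v$. The same bound holds at $v$ by symmetry.

By Lemma~\ref{lem:cluster}, the remaining cubes consist of thin ones, of total
volume at most $d\eta$, and at most one other cube. That cube has its lowest vertex
in $[0,\eta]^d$ and does not contain $u$ in its interior, so its side is at most
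$1/3$. The total volume is therefore at most $3\cdot3^{-d}+d\eta$. Let $\eta\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Akitaya et~al.(2018)]{AJST18}
H.~A. Akitaya, M.~D. Jones, D.~Stalfa, and C.~D. T\'oth.
Maximum area axis-aligned square packings. In \emph{Proc.\ MFCS}, 2018.

\bibitem[Balas et~al.(2017)]{BDT17}
K.~Balas, A.~Dumitrescu, and C.~D. T\'oth.
Anchored rectangle and square packings. \emph{Discrete Optimization}, 26:131--162,
2017. arXiv:1603.00060.

\bibitem[Biedl et~al.(2020)]{BBMM20}
T.~Biedl, A.~Biniaz, A.~Maheshwari, and S.~Mehrabi.
Packing boundary-anchored rectangles and squares. \emph{Computational Geometry},
88, 2020. arXiv:1906.11948.

\bibitem[Damerius et~al.(2021)]{DKKS21}
C.~Damerius, D.~Kaaser, P.~Kling, and F.~Schneider.
On greedily packing anchored rectangles. In \emph{Proc.\ ICALP}, 2021.
arXiv:2102.08181.

\bibitem[Dumitrescu and T\'oth(2015)]{DT15}
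A.~Dumitrescu and C.~D. T\'oth.
Packing anchored rectangles. \emph{Combinatorica}, 35(1):39--61, 2015.
arXiv:1107.5102.

\bibitem[Haussler and Welzl(1987)]{HW87}
D.~Haussler and E.~Welzl.
$\eps$-nets and simplex range queries. \emph{Discrete \& Computational Geometry},
2:127--151, 1987.

\bibitem[Tutte(1969)]{Tutte69}
W.~T. Tutte, editor.
\emph{Recent Progress in Combinatorics}. Academic Press, 1969.

\end{thebibliography}
\end{document}
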